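\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\V{\mathrm{Var}}
\def\cov{\mathrm{Cov}}
\def\one{\mathbf{1}}
\def\rp{\mathrm{P}}
\def\hs{\mathrm{HS}}
\newcommand{\vij}{\mathrm{IJ}}
\newcommand{\jab}{\mathrm{JAB}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1:}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{\bf Validity, Inconsistency, and Sharp Thresholds for the Infinitesimal Jackknife under the Bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}
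\maketitle

\begin{abstract}
Efron's infinitesimal jackknife (IJ) is the standard closed-form estimate of the variance of a bagged statistic. Its consistency theory covers subsampling, but not the ordinary bootstrap for which it was designed. It has been suggested that the IJ is correct there when, and only when, the bagged statistic is asymptotically linear. We examine this in the estimator's two main applications and find a sharp threshold in each. For arbitrary functions of the sample mean and covariance matrix of $p$-dimensional Gaussian data, which include linear regression after model selection, the linearity criterion is correct if and only if $p=o(n)$. For nonadaptive forests, the IJ is asymptotically unbiased if and only if the leaves grow. With fully grown trees it recovers between $33.9\%$ and $49.5\%$ of the variance, both bounds are attained, and nominal $95\%$ intervals cover between $74.6\%$ and $83.2\%$ of the time. We prove the same inconsistency for Breiman's own algorithm, with one covariate and with very many. In these forest settings the jackknife-after-bootstrap gives valid intervals that are at most $21\%$ too long.
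\end{abstract}

\section{Introduction}

Resampling is the usual way to attach a standard error to an estimator whose distribution is out of reach, and it is also a way of building estimators. Given a sample $Z_1,\dots,Z_n$ and a statistic $s$, bagging \cite{breiman96} computes $s$ on bootstrap samples and averages the results $s^*$ to obtain $t=\E_*[s^*]$. Random forests \cite{breiman01} are the best known instance. Bootstrapping $t$ itself takes a second layer of resampling \cite{sexton}, so its variance is commonly estimated by the infinitesimal jackknife \cite{jaeckel}, which Efron \cite{efron14} showed to equal
\begin{equation}\label{eq:ij}
\vij=\sum_{i=1}^n\cov_*(s^*,w_i)^2,
\end{equation}
where $w_i$ counts the copies of $Z_i$ in the resample. Efron proposed \eqref{eq:ij} for regression after model selection. Wager, Hastie and Efron \cite{whe} carried it over to random forests, and it underlies software such as \texttt{forestci}.

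The theory that followed concerns ensembles built on small resamples. Mentch and Hooker \cite{mh} treated them as U-statistics, Wager and Athey \cite{wa} proved the consistency of a version of \eqref{eq:ij} for honest subsampled forests, and Peng, Mentch and Stefanski \cite{pms} did so for nearly linear generalized U-statistics. Other limit theorems and variance estimators appear in \cite{pcm,zmh,xzs}. To our knowledge, all of the consistency results in this line take the resample size to be a vanishing fraction of $n$.

Much less is known for the ordinary bootstrap, which is the default in most software. In \cite{whe} it is argued heuristically that the IJ estimates the variance of the linear part of $t$, and simulations show some downward bias. In \cite{pms} the bias is studied for the sample mean, variance and maximum, and it is conjectured that the IJ can be asymptotically unbiased only if $t$ is asymptotically linear. Coverage for two nested normal models is computed in \cite{kw}. Consistency for bootstrap forests has at times been taken as established \cite[Section 3.2]{gzh}.

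In this paper we show that linearity is not enough to decide the matter. The IJ measures the influence of an observation by how $s^*$ responds to further copies of it. It therefore also needs two copies to have about twice the effect of one, and this is a separate property.

We first consider regression, allowing any measurable function of the resampled mean and covariance matrix. For smooth, strongly log-concave data in dimension $p=o(n)$, we prove that the IJ is asymptotically conservative in mean, and unbiased exactly when $t$ is asymptotically linear. If $p$ is any positive fraction of $n$, both statements fail, already for Gaussian data. This settles the conjecture of \cite{pms}: it is false in general, and it holds for this class precisely when $p=o(n)$.

We then turn to forests, where our main finding is that the IJ is inconsistent. For every learner that ignores duplicates, it is smaller than the jackknife-after-bootstrap by the factor $(e-1)^2\approx2.95$. For nonadaptive forests, its relative bias is of the order of the reciprocal leaf size, and with fully grown trees it misses more than half of the variance. Breiman's algorithm, with its adaptive splits, has the same defect in the two regimes where we can analyze it. The failure occurs even when the forest is asymptotically normal around the true parameter and has infinitely many trees.

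Related effects are known elsewhere. Duplicated observations break the bootstrap for matching estimators \cite{ai}, leverage biases the sandwich estimator \cite{cj}, the bootstrap and jackknife fail in regression with $p$ proportional to $n$ \cite{ekp}, and interpolating learners are insensitive to sample weights \cite{bl}. Those papers do not treat \eqref{eq:ij}.

The paper is organized as follows. Section 2 gives background and identifies what the jackknife-after-bootstrap estimates, which serves as our benchmark. Section 3 treats regression procedures and Section 4 treats forests. Section 5 discusses the scope of the results. All proofs are in the appendices.

\section{Background on Variance Estimation for Bagging}

Let $Z_1,\dots,Z_n$ be i.i.d.\ from $\rp$ and let $s$ be permutation symmetric. Both may depend on $n$, and we take $n\ge12$. The counts $(w_1,\dots,w_n)$ are multinomial with $n$ equally likely cells and $n$ draws, and a star denotes expectation over them with the data fixed. Any internal randomization of $s$ is averaged out, which changes none of the estimators below. Write
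\[
t=\E_*[s^*],\qquad \sigma^2=\V(t)>0,\qquad \zeta=\V(s^*)<\infty .
\]
The letter $C$ denotes constants that may change from line to line, $\|\cdot\|$ is the Euclidean norm on $\R^n$, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable.

Put $I_i=\cov_*(s^*,w_i)$, so that $\vij=\|I\|^2$. Let $t(\lambda)$ be the bagged value when $Z_i$ is drawn with probability $\lambda_i$, extended smoothly off the simplex in any way. Differentiating the multinomial probabilities gives Efron's identity
\begin{equation}\label{eq:deriv}
I_i=D_i-\bar D,\qquad D_i=\frac1n\,\frac{\partial t}{\partial\lambda_i}\Big(\frac1n,\dots,\frac1n\Big).
\end{equation}
The jackknife-after-bootstrap \cite{efron92} is instead based on the out-of-bag averages $t_{(i)}=\E_*[s^*\mid w_i=0]$. Omitting the customary factor $(n-1)/n$, it is
\[
\jab=\|J\|^2,\qquad J_i=\frac1n\sum_{l=1}^nt_{(l)}-t_{(i)}.
\]
This deletes observations. It differs from the jackknife of \cite[Section 3.1]{pms}, which fixes one bootstrap draw and equals the IJ.

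Let $v_j$ be the variance of the order $j$ part of the H-decomposition \cite{hoeffding} of $t$, so that $\sigma^2=\sum_jv_j$. The first-order part is $\sum_it^1(Z_i)$, where $t^1(Z_i)=\E[t\mid Z_i]-\E[t]$. We call $t$ \emph{asymptotically linear} if $v_1/\sigma^2\to1$, and we call $\hat V$ \emph{asymptotically unbiased} if $\E[\hat V]/\sigma^2\to1$. We read the conjecture of \cite[Section 3.3]{pms} in this sense. Let $\E_i$ integrate out $Z_i$ and let $Q_i=\mathrm{Id}-\E_i$. As in Efron and Stein \cite{es},
\begin{equation}\label{eq:es}
\sum_i\E[(Q_it)^2]=\sum_jjv_j\ \ge\ \sigma^2 .
\end{equation}
The increments $Q_it$ depend on $\rp$ and cannot be observed. The next theorem shows that the scores $J_i$ recover them for every statistic.

\begin{theorem}\label{thm:jab}
There is an absolute constant $C$ such that, for all $s$ and $\rp$,
\[
\E\sum_i(J_i-Q_it)^2\le\frac{C\zeta}{n}\qquad\text{and}\qquad\sum_jj^2v_j\le C\zeta .
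\]
\end{theorem}

\begin{corollary}\label{cor:valid}
Let $\hat V=\sum_iS_i^2$ for scores satisfying $\E\sum_i(S_i-Q_it)^2=o(\sigma^2)$. This holds for $\hat V=\jab$ whenever $\zeta=o(n\sigma^2)$.
\begin{enumerate}[(i)]
\item $\E[\hat V]=(1+o(1))\sum_jjv_j$. Hence $\liminf\E[\hat V]/\sigma^2\ge1$, and $\hat V$ is asymptotically unbiased only if $t$ is asymptotically linear.
\item If $\zeta=O(\sigma^2)$ and $t$ is asymptotically linear, then $\hat V$ is asymptotically unbiased. If the $t^1(Z_i)$ also satisfy Lindeberg's condition, then $\hat V/\sigma^2\xrightarrow{p}1$ and $(t-\E[t])/\hat V^{1/2}\xrightarrow{d}\mathcal N(0,1)$.
\end{enumerate}
\end{corollary}

The linearity criterion is thus correct for the jackknife-after-bootstrap. It transfers to the IJ when $I$ is close to $J$, and the next two sections examine when that is so.

\section{Infinitesimal Jackknife for Regression Procedures}

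\subsection{Validity When $p=o(n)$}

Call $s$ \emph{moment based} if $s^*$ is a measurable function of $\sum_iw_iZ_i$ and $\sum_iw_iZ_iZ_i^T$, where $Z_i\in\R^p$. With $Z_i=(X_i,Y_i)$, this covers least squares, ridge, the lasso, and best subset, stepwise and principal components regression, tuned by $C_p$, AIC, BIC or generalized cross-validation. No continuity is required.

\begin{definition}
The distribution $\rp$ on $\R^p$ is \emph{$\beta$-regular} if, after an invertible affine change of variables, it has a density $e^{-\Phi}$ with $\Phi$ smooth and $\mathrm{Id}\preceq\nabla^2\Phi\preceq\beta\,\mathrm{Id}$.
\end{definition}

Every nondegenerate Gaussian distribution is $1$-regular, whatever its covariance matrix.

\begin{theorem}\label{thm:gram}
If $\rp$ is $\beta$-regular and $s$ is moment based, then
\[
\E\sum_i(I_i-Q_it)^2\le C_\beta\,\frac pn\,\zeta ,
\]
where $C_\beta$ depends only on $\beta$. In particular, for fixed $\beta$, Corollary \ref{cor:valid} applies to the IJ whenever $p\zeta=o(n\sigma^2)$.
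\end{theorem}

A Taylor expansion is not available here, since $s$ is an arbitrary function of about $p^2/2$ averages, possibly far more than $n$. The proof uses an exact symmetry instead. If an observation with $a$ copies is moved, two other observations can be moved so that the mean and covariance matrix stay the same, and the compensating motion is proportional to $a$. This forces the effect of $a$ copies to be $a$ times the effect of one, up to interactions between observations. Bagging makes those interactions small.

\subsection{Sharpness of the Dimension Condition}

Let $Z_i=(x_i,y_i,U_i)$ be standard Gaussian with $x_i,y_i\in\R$ and $U_i\in\R^{p-2}$. For a constant $\alpha$, consider the moment based statistic
\begin{equation}\label{eq:example}
s^*=\frac\alpha n\sum_iw_ix_iy_i+\Big(\frac1n\sum_iw_ix_iU_i\Big)^T\Big(\frac1n\sum_iw_iy_iU_i\Big).
\end{equation}

\begin{theorem}\label{thm:sharp}
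If $p/n\to\gamma\in(0,\infty)$, then \eqref{eq:example} has $\zeta=O(\sigma^2)$ and
\[
nv_1\to(\alpha+2\gamma)^2,\qquad n\sigma^2\to(\alpha+2\gamma)^2+\gamma,\qquad n\E[\vij]\to(\alpha+3\gamma)^2+2\gamma .
\]
\end{theorem}

The limit of $n(\E[\vij]-\sigma^2)$ is $\gamma(2\alpha+5\gamma+1)$. At $\alpha=-(1+5\gamma)/2$ the IJ is asymptotically unbiased, although $t$ is not asymptotically linear. For smaller $\alpha$ it is biased downward. Together with Theorem \ref{thm:gram}, this gives the threshold.

\begin{corollary}\label{cor:threshold}
Let the data be nondegenerate Gaussian in dimension $p=p_n$, and consider all sequences of moment based statistics with $\zeta=O(\sigma^2)$. The following are equivalent:
\begin{enumerate}[(a)]
\item $p=o(n)$;
\item $\liminf\E[\vij]/\sigma^2\ge1$ for every such sequence;
\item for every such sequence, if the IJ is asymptotically unbiased then $t$ is asymptotically linear.
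\end{enumerate}
When these hold, so does the converse of the implication in (c).
\end{corollary}

\section{Forests and the Infinitesimal Jackknife}

\subsection{Learners That Ignore Duplicates}

Let $\mathcal S=\{i:w_i>0\}$ be the in-bag set and $K=|\mathcal S|$. Many learners that interpolate their training data depend on the resample only through $\mathcal S$. Examples are the nearest neighbor rule, minimum norm interpolation and the hard margin support vector machine.

\begin{theorem}\label{thm:blind}
There is an absolute constant $C$ such that, for every data set and every $s^*$ that depends on the counts only through $\mathcal S$,
\[
\|J-(e-1)I\|^2\le\frac Cn\,\V_*(s^*).
\]
\end{theorem}

For these learners, when $\zeta=o(n\sigma^2)$, it is $(e-1)^2\,\vij$ that satisfies Corollary \ref{cor:valid}. Under the conditions of part (ii) of that corollary, the IJ therefore converges to the fraction
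\[
\rho_-=(e-1)^{-2}\approx0.339
\]
of the true variance.

\medskip\noindent\textbf{Example 1: Mean of the Distinct Values.} Let $s^*=K^{-1}\sum_{i\in\mathcal S}Z_i$, where $\rp$ is a fixed continuous distribution on $\R$ with finite variance. By symmetry, $t$ is exactly the sample mean and $J_i=(Z_i-\bar Z)/(n-1)$. Since $\zeta=\V(Z_1)\E[1/K]=O(1/n)$, we get $\vij/\sigma^2\xrightarrow{p}\rho_-$. Bagging the ordinary mean gives the same $t$ and a consistent IJ. So no condition on $t$ alone can characterize the validity of the IJ.

\begin{remark}
The factor $e-1$ is related to the correction $n/(n-k)$ used for subsamples of size $k$ in \cite{wa,pms}. A bootstrap sample has $k\approx(1-1/e)n$ distinct points, each with mean count $n/k$. The correction and the change from counts to indicators combine to $k/(n-k)\approx e-1$.
\end{remark}

\subsection{The Bias of the IJ for Nonadaptive Forests}

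Theorem \ref{thm:blind} leaves open whether the deficit is offset by the upward bias in \eqref{eq:es}. We now show that for nonadaptive forests it is not. In this subsection we condition on the covariates and assume that
\[
Y_i=m(X_i)+\varepsilon_i ,
\]
where $m$ is a fixed bounded function and the $\varepsilon_i$ are i.i.d.\ from a fixed distribution with mean zero, variance $\tau^2>0$ and finite fourth moment. The covariate space is arbitrary.

\begin{definition}\label{def:forest}
A \emph{nonadaptive tree} $\omega$ consists of a target point $x_\omega$ and an ordered partition of $\{1,\dots,n\}$ into nonempty blocks, drawn independently of the errors and the counts. It predicts the $w$-weighted mean response in the first block that meets $\mathcal S$. We let $s^*$ be the average of this prediction over $\omega$, and $\theta=\E_\omega[m(x_\omega)]$.
\end{definition}

Any binary tree built from the covariates, external randomness or a separate sample is of this form. List its leaves depth first, visiting first at each cut the side that contains $x_\omega$. If cuts with no in-bag point on one side are dropped, then $x_\omega$ lands in the first leaf that meets $\mathcal S$. The tree is \emph{fully grown} if all blocks are singletons. A constant $x_\omega$ gives a prediction at one point, and a random $x_\omega$ gives an averaged prediction.

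Suppose that $i$ lies in a block of size $a_i$ and that the earlier blocks hold $r_i$ indices in total. As for bagged nearest neighbors \cite{hs}, $t=\sum_iW_iY_i$ with
\[
W_i=\E_\omega[W_i^\omega],\qquad W^\omega_i=\frac1{a_i}\Big\{\Big(1-\frac{r_i}n\Big)^n-\Big(1-\frac{r_i+a_i}n\Big)^n\Big\}.
\]
Thus $\sigma^2=\tau^2\|W\|^2$. Define
\[
h=\frac1{\|W\|^2}\sum_iW_i\,\E_\omega\Big[\frac{W_i^\omega}{a_i}\Big],\qquad b=\E_\omega\sum_iW_i^\omega\,|m(X_i)-m(x_\omega)| .
\]
Here $h\in(0,1]$ is a weighted average of the reciprocal leaf size, and $b$ bounds the bias of $t$. Finally, put
\[
\rho_+=\frac{2e}{(e+1)(e-1)^2}\approx0.495 .
\]

\begin{theorem}\label{thm:forest}
Consider any sequence of nonadaptive forests with $b=o(\|W\|/\log n)$. Let $\rho=\E[\vij]/\sigma^2$ and $\rho'=\E[\jab]/\sigma^2$.
\begin{enumerate}[(i)]
\item $\max\{\rho_-,(1-h)^2\}-o(1)\le\rho\le1-h/2+o(1)$. In particular, the IJ is asymptotically unbiased if and only if $h\to0$.
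\item If the trees are fully grown, then $\rho_--o(1)\le\rho\le\rho_++o(1)$. Both bounds are attained.
\item For all leaf sizes, $1-o(1)\le\rho'\le2e/(e+1)+o(1)$.
\item If $\max_iW_i=o(\|W\|)$, then
\[
\frac{t-\theta}\sigma\xrightarrow{d}\mathcal N(0,1),\qquad\frac{\vij}{\sigma^2}-\rho\xrightarrow{p}0,\qquad\frac{\jab}{\sigma^2}-\rho'\xrightarrow{p}0 .
\]
\end{enumerate}
\end{theorem}

Under (iv), the interval $t\pm1.96\sqrt{\vij}$ covers $\theta$ with probability $\P(|\mathcal N(0,1)|\le1.96\sqrt\rho)+o(1)$. For fully grown trees the extreme values are $74.6\%$ and $83.2\%$. The interval $t\pm1.96\sqrt{\jab}$ is asymptotically valid, and is longer than the ideal interval by a factor of at most $\sqrt{2e/(e+1)}<1.21$. In both of the following examples, the conditions on $b$ and $\max_iW_i$ hold with probability tending to one; see Appendix \ref{app:forest}.

\medskip\noindent\textbf{Example 2: Centered Forests.} Let $X$ be uniform on $[0,1)^d$ for a fixed $d\ge2$, let $m$ be Lipschitz, and fix a point $x$. Each tree halves its cells along uniformly chosen coordinates \cite{biau} until all observations are separated. The forest is asymptotically normal around $m(x)$, yet the IJ interval has asymptotic coverage at most $83.2\%$.

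\medskip\noindent\textbf{Example 3: Breiman's Forest with One Covariate.} A fully grown CART tree on $[0,1]$ with midpoint cuts returns the response of the nearest in-bag point, in whatever order it makes its splits. It therefore fits Definition \ref{def:forest}. Suppose that $X$ has a density bounded below and $m$ is Lipschitz, and average the forest's predictions over $[0,1]$. The result is asymptotically normal around $\int_0^1m$, and the IJ interval again has asymptotic coverage at most $83.2\%$.

\subsection{The Inconsistency of the IJ for Breiman's Forest in High Dimension}

With more than one covariate, CART trees depend on both the responses and the multiplicities, so neither of the last two theorems applies directly. We now show that the constant $\rho_-$ still appears when there are many covariates.

We consider the usual classification forest. Each tree is grown on a bootstrap sample until its leaves are pure. At each node, $k$ of the $d$ covariates are drawn without replacement, and the split that most reduces the Gini impurity is used, with ties broken uniformly at random. Cuts lie midway between consecutive in-bag values. The statistic $t$ is the share of trees that vote for class $1$ at a test point $x$.

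\begin{theorem}\label{thm:breiman}
Let all coordinates of $X_1,\dots,X_n$ and $x$ be i.i.d.\ from a continuous distribution. Let the $Y_i$ be i.i.d.\ Bernoulli$(\theta)$ and independent of the covariates, where $\theta=\theta_n\le1/2$ and $n\theta\to\infty$. Suppose that
\[
k\le d/n^4\qquad\text{and}\qquad\frac{\log k}{\sqrt{n\theta}\,\log n}\to\infty .
\]
Then $\sigma^2\sim\theta(1-\theta)/n$ and
\[
\frac{t-\theta}\sigma\xrightarrow{d}\mathcal N(0,1),\qquad\frac{\vij}{\sigma^2}\xrightarrow{p}\frac1{(e-1)^2},\qquad\frac{\jab}{\sigma^2}\xrightarrow{p}1 .
\]
\end{theorem}

The default $k=\lfloor\sqrt d\rfloor$ meets both conditions once $\log d\gg\sqrt{n\theta}\log n$. The reason for the result is that a new point falls on each side of a cut roughly in proportion to the number of \emph{distinct} observations there, however the cut was chosen. The forest then behaves like the statistic of Example 1.

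\begin{remark}
A dimension polynomial in $n$ is enough to produce nearly the same bias when the outcome is rare. Take $n\theta=r$, $k=n^{2r}$ and $d=k^2$ for a large fixed integer $r$. The bound \eqref{eq:key} in the proof gives $\E[\vij]/\sigma^2=\rho_-+O(r^{-1/2})+o(1)$.
\end{remark}

\section{Discussion}

The results above separate the two uses of Efron's formula. For regression procedures of moderate dimension it agrees with the jackknife-after-bootstrap, however irregular the model selection step is, and it shares that estimator's guarantees. For the fully grown forests studied here it misses more than half of the variance. This is a sampling bias, so it remains after any Monte Carlo correction and with any number of trees. The average of the two estimators, suggested in \cite{whe}, does not remove it either: in Theorem \ref{thm:breiman} that average converges to about $0.67\sigma^2$. The jackknife-after-bootstrap uses the same trees and is the safer choice. The consistency results for subsampling are unaffected, since subsamples contain no duplicates.

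Some cases remain open. We have not determined the bias of the IJ for CART forests with a fixed number $d\ge2$ of continuous covariates. Our results for that algorithm cover $d=1$ and a null model with very large $d$, and we do not know whether the ratio stays in $[\rho_-,\rho_+]$ in between. Theorem \ref{thm:gram} uses a smooth log-concave density, and the threshold may be different for discrete designs. Finally, when $t$ is not asymptotically linear, Corollary \ref{cor:valid} controls only the mean of the variance estimate and does not guarantee coverage.

\appendix

\section{Proofs for the Jackknife-after-Bootstrap}\label{app:jab}

Adding a constant to $s$ changes none of $I$, $J$ and $Q_it$, so in the proofs of Theorems \ref{thm:jab} and \ref{thm:gram} we assume $\E[s^*]=0$. Let $q_n=\P(w_1=0)=e^{-1}+O(1/n)$.

We first replace half of the counts by independent variables. Let $n'=\lfloor n/2\rfloor$ and let $N_1,\dots,N_{n'}$ be i.i.d.\ Poisson$(1)$, independent of the data, with $\pi_a=\P(N_1=a)$. The law of $(w_1,\dots,w_{n'})$ has density
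\[
\varrho(N)=\frac{\P\big(\mathrm{Poisson}(n-n')=n-\sum_iN_i\ \big|\ N\big)}{\P(\mathrm{Poisson}(n)=n)}
\]
with respect to that of $N$, and $\varrho\le2$ by Stirling's formula. Define
\[
F=\varrho(N)\,\E_*[s^*\mid(w_1,\dots,w_{n'})=N],
\]
with $F=0$ where $\varrho=0$, and let $\E_N$ denote expectation over $N$ alone. Then $\E[F^2]\le2\zeta$ and $\E_*[s^*\phi(w_1,\dots,w_{n'})]=\E_N[F\phi(N)]$ for every $\phi$. The function $F$ is symmetric in the pairs $(N_i,Z_i)$, $i\le n'$, and does not depend on $Z_i$ when $N_i=0$.

\begin{lemma}\label{lem:bessel}
If $\phi_1(N_1)$ and $\phi_2(N_2,N_3)$ have mean zero, then
\[
\big\|\E_N[F\phi_1(N_1)\phi_2(N_2,N_3)]\big\|_2\le C\|\phi_1\|_2\|\phi_2\|_2\,\sqrt\zeta/n .
\]
\end{lemma}
\begin{proof}
Let $\ell=\lfloor n'/3\rfloor$. Choose $\ell$ indices $i$ and $\ell$ pairs $(j,j')$ from $\{1,\dots,n'\}$, all disjoint. The $\ell^2$ functions $\phi_1(N_i)\phi_2(N_j,N_{j'})$ are orthogonal. Apply Bessel's inequality with the data fixed and take expectations. By symmetry, all $\ell^2$ coefficients have the same second moment.
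\end{proof}

\pf{Theorem \ref{thm:jab}}
Write $A\approx B$ if $\|A-B\|_2\le C\sqrt\zeta/n$. Let $c$ be either of the functions
\[
c_I(a)=a-1,\qquad c_J(a)=1-e\,\one_{\{a=0\}},
\]
both of which have Poisson mean zero, and put $L_i=\E_N[Fc(N_i)]$. For any $G$,
\begin{equation}\label{eq:cj}
\E_N[G\,c_J(N_j)]=\E_N[G]-\E_N[G\mid N_j=0].
\end{equation}
With $G=Fc(N_1)$ and $j=2$, the last term is free of $Z_2$. Hence, by Lemma \ref{lem:bessel},
\[
Q_2L_1=Q_2\E_N[Fc(N_1)c_J(N_2)]\approx0 .
\]
Now $L_1=Q_1L_1+\E_1Q_2L_1+\E_1\E_2L_1$, and $\E_1\E_2L_1=\E_1\E_2L_2$ by symmetry. Therefore
\begin{equation}\label{eq:pair}
L_1-L_2\approx Q_1L_1-Q_2L_2 .
\end{equation}

Take $c=c_J$. By \eqref{eq:cj} with $G=F$, we have $Q_iL_i=Q_it$. It follows that $Q_1Q_2t=Q_1Q_2L_1\approx0$, so
\[
\sum_jj(j-1)v_j=n(n-1)\|Q_1Q_2t\|_2^2\le C\zeta .
\]
Since $v_1\le\zeta$, this proves the second claim. Next, $L_1-L_2=eq_n(J_1-J_2)$, where $eq_n=1+O(1/n)$ and $\|L_i\|_2\le C\sqrt\zeta$. So \eqref{eq:pair} gives $J_1-J_2\approx Q_1t-Q_2t$. Finally, for $S=J$ or $S=I$, exchangeability and $\sum_iS_i=0$ give
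\begin{equation}\label{eq:exch}
\E\sum_i(S_i-Q_it)^2=\frac{n-1}2\big\|(S_1-S_2)-(Q_1t-Q_2t)\big\|_2^2+\frac1n\Big\|\sum_iQ_it\Big\|_2^2 .
\end{equation}
The last term equals $n^{-1}\sum_jj^2v_j\le C\zeta/n$, and the first claim follows. \done

\pf{Corollary \ref{cor:valid}}
Part (i) follows from Minkowski's inequality and \eqref{eq:es}. For (ii), the Cauchy--Schwarz inequality and Theorem \ref{thm:jab} give
\[
\E\sum_i\big(Q_it-t^1(Z_i)\big)^2=\sum_{j\ge2}jv_j\le\Big(C\zeta\sum_{j\ge2}v_j\Big)^{1/2}=o(\sigma^2).
\]
Thus $\E\sum_i(S_i-t^1(Z_i))^2=o(\sigma^2)$, which gives asymptotic unbiasedness. Lindeberg's condition implies both $\sum_it^1(Z_i)/\sqrt{v_1}\xrightarrow{d}\mathcal N(0,1)$ and $\sum_it^1(Z_i)^2/v_1\xrightarrow{p}1$. Slutsky's lemma completes the proof. \done

\section{Proofs and Calculations for Regression Procedures}

We use the following standard facts about a density $e^{-\Phi}$ on $\R^p$ with $\Phi$ smooth and $\mathrm{Id}\preceq\nabla^2\Phi\preceq\beta\,\mathrm{Id}$. For the first three, see \cite{bgl,cfm}. Write $|\cdot|$ for the Euclidean norm on $\R^p$ and $\mathcal L\chi=-\Delta\chi+\nabla\Phi\cdot\nabla\chi$.
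\begin{enumerate}[label=(F\arabic*)]
\item A $1$-Lipschitz function $\phi$ has $\|\phi-\E\phi\|_4\le C$.
\item The functions $\mathcal L\chi$ with $\chi\in C_c^\infty(\R^p)$ are dense among the mean zero functions in $L^2(\rp)$.
\item For such $\chi$, Bochner's formula gives $\E[(\mathcal L\chi)^2]\ge\E\|\nabla^2\chi\|_\hs^2+\E|\nabla\chi|^2$.
\item $\E[\nabla\Phi]=0$, and by the Cram\'er--Rao inequality the covariance matrix $\Sigma$ satisfies $\Sigma^{-1}\preceq\E[\nabla^2\Phi]\preceq\beta\,\mathrm{Id}$.
\end{enumerate}

\begin{lemma}\label{lem:comp}
Let $z_1,z_2,z_3$ be i.i.d.\ from a $\beta$-regular $\rp$. Suppose that for each integer $a\ge1$,
\[
f_a(z_1,z_2,z_3)=\tilde u_a(z_1)+f(z_2,z_3)+R_a(z_1,z_2,z_3),
\]
where all terms are square integrable, $f$ does not depend on $a$, and $f_a$ is a function of $az_1+z_2+z_3$ and $az_1z_1^T+z_2z_2^T+z_3z_3^T$. Then
\[
\V(\tilde u_a-a\tilde u_1)^{1/2}\le C_\beta\,a\sqrt p\,\big(\|R_a\|_2+\|R_1\|_2\big).
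\]
\end{lemma}
\begin{proof}
The hypotheses are affine invariant. We may therefore assume that $\rp$ has a density $e^{-\Phi}$ as above with its mode at the origin, so that $z\cdot\nabla\Phi(z)\ge|z|^2$ and $|\nabla\Phi(z)|\le\beta|z|$.

\emph{Step 1: the symmetry.} Put $y=z_2-z_3$ and define the vector fields
\[
\mathcal V=y\cdot\nabla_{z_1},\qquad\mathcal W=(z_3-z_1)\cdot\nabla_{z_2}+(z_1-z_2)\cdot\nabla_{z_3}.
\]
The linear field $\mathcal V+a\mathcal W$ annihilates $az_1+z_2+z_3$. It also annihilates $az_1z_1^T+z_2z_2^T+z_3z_3^T$, because the matrix $z_1(z_2-z_3)^T+z_2(z_3-z_1)^T+z_3(z_1-z_2)^T$ is antisymmetric. It has divergence zero. Its flow therefore preserves both $f_a$ and Lebesgue measure, and so
\begin{equation}\label{eq:weak}
\int f_a\,(\mathcal V+a\mathcal W)\xi\;dz_1\,dz_2\,dz_3=0\qquad\text{for all }\xi\in C_c^1(\R^{3p}).
\end{equation}

\emph{Step 2: a test function.} Fix $\chi\in C_c^\infty(\R^p)$. Let $\eta=\Sigma^{-1}\nabla\chi(z_1)$, $\psi=\frac12y\cdot\eta$ and $\Psi=\sum_{i=1}^3\Phi(z_i)$. Define
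\[
A=-e^{\Psi}\,\mathcal V(\psi e^{-\Psi})=\psi\,\mathcal V\Psi-\mathcal V\psi,\qquad B=-e^{\Psi}\,\mathcal W(\psi e^{-\Psi})=\psi\,\mathcal W\Psi-\mathcal W\psi .
\]
Integrating derivatives gives the first two identities below, and $\E[yy^T]=2\Sigma$ gives the third:
\begin{equation}\label{eq:cond}
\E[A\mid z_2,z_3]=0,\qquad\E[B\mid z_1]=0,\qquad\E[A\mid z_1]=\mathcal L\chi(z_1).
\end{equation}

\emph{Step 3: the size of $A$ and $B$.} Let $\phi$ be a smooth vector valued function on $\R^p$ with bounded derivative. Integration by parts gives
\[
\E[|z|^2|\phi|^2]\le\E[(z\cdot\nabla\Phi)|\phi|^2]\le p\,\E|\phi|^2+2\,\E\big[|z|\,|\phi|\,\|\nabla\phi\|_\hs\big],
\]
and hence $\E[|z|^2|\phi|^2]\le2p\,\E|\phi|^2+4\,\E\|\nabla\phi\|_\hs^2$. Taking $\phi=1$, $\phi=z$ and $\phi=\nabla\chi$ in turn and using (F3), we get
\begin{equation}\label{eq:moments}
\E|z|^4\le8p^2,\qquad\E[|z|^2|\nabla\chi|^2]\le4p\,\|\mathcal L\chi\|_2^2 .
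\end{equation}
Now condition on $z_1$. By (F1) and (F4), for a fixed vector $u$ we have $\|u\cdot y\|_4\le C|u|$ and $\|u\cdot\nabla\Phi(z_j)\|_4\le C\beta|u|$ for $j=2,3$. By Minkowski's inequality, $\||Hy|\|_4\le C\|H\|_\hs$ for a fixed matrix $H$. The terms to be bounded are
\begin{align*}
\mathcal V\psi&=\tfrac12y^T\Sigma^{-1}\nabla^2\chi(z_1)\,y, & \mathcal W\psi&=\tfrac12(z_2+z_3-2z_1)\cdot\eta,\\
\mathcal V\Psi&=y\cdot\nabla\Phi(z_1), & \mathcal W\Psi&=(z_3-z_1)\cdot\nabla\Phi(z_2)+(z_1-z_2)\cdot\nabla\Phi(z_3).
\end{align*}
Their conditional norms satisfy
\begin{align*}
\|\mathcal V\psi\|_2&\le C_\beta\sqrt p\,\|\nabla^2\chi(z_1)\|_\hs, & \|\mathcal W\psi\|_2&\le C(\sqrt p+|z_1|)|\eta|,\\
\|\psi\|_4&\le C|\eta|, & \|\mathcal V\Psi\|_4+\|\mathcal W\Psi\|_4&\le C_\beta(\sqrt p+|z_1|).
\end{align*}
Also $|\eta|\le\beta|\nabla\chi(z_1)|$. Applying H\"older's inequality and integrating over $z_1$ with (F3) and \eqref{eq:moments}, we obtain
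\begin{equation}\label{eq:AB}
\|A\|_2+\|B\|_2\le C_\beta\sqrt p\,\|\mathcal L\chi\|_2 .
\end{equation}

\emph{Step 4: conclusion.} In \eqref{eq:weak}, let $\xi$ be $\psi e^{-\Psi}$ times a smooth cutoff function of $a|z_1|^2+|z_2|^2+|z_3|^2$. The field annihilates the cutoff, so dominated convergence gives $\E[f_a(A+aB)]=0$. By \eqref{eq:cond}, this reads
\[
\E[\tilde u_a\,\mathcal L\chi]+a\,\E[fB]+\E[R_a(A+aB)]=0 .
\]
Subtracting $a$ times the same identity for $a=1$ removes $f$:
\[
\E[(\tilde u_a-a\tilde u_1)\,\mathcal L\chi]=a\,\E[R_1(A+B)]-\E[R_a(A+aB)].
\]
The lemma follows from \eqref{eq:AB}, the Cauchy--Schwarz inequality and (F2).
\end{proof}

\pf{Theorem \ref{thm:gram}}
We keep the notation of Appendix \ref{app:jab}. For $c=c_I$ we have $L_i=I_i$. By \eqref{eq:pair} and \eqref{eq:exch}, it suffices to show that
\begin{equation}\label{eq:goal}
\|Q_1I_1-Q_1t\|_2\le C_\beta\sqrt{p\zeta}/n .
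\end{equation}
Let $u_a=\E_N[F\mid N_1=a]-\E_N[F\mid N_1=0]$, the effect of $a$ copies of $Z_1$. Then $I_1=\sum_a\pi_a(a-1)u_a$ and $Q_1t=\sum_a\pi_aQ_1u_a$. Since $\sum_a\pi_aa(a-2)=0$,
\begin{equation}\label{eq:copies}
Q_1I_1-Q_1t=\sum_{a\ge1}\pi_a(a-2)\,Q_1(u_a-au_1).
\end{equation}
Let $F_{ajl}=\E_N[F\mid(N_1,N_2,N_3)=(a,j,l)]$, and for $a\ge1$ put
\[
\tilde u_a=F_{a00}-F_{000},\qquad R_a=F_{a11}-F_{011}-F_{a00}+F_{000}.
\]
Both $R_a$ and $u_a-\tilde u_a$ have the form in Lemma \ref{lem:bessel}, with $\phi_1=\one_{\{a\}}/\pi_a-\one_{\{0\}}/\pi_0$. For $R_a$ take $\phi_2=e^2(\one_{\{(1,1)\}}-\one_{\{(0,0)\}})$, and for $u_a-\tilde u_a$ take $\phi_2=1-e^2\one_{\{(0,0)\}}$. Hence
\[
\|R_a\|_2+\|u_a-\tilde u_a\|_2\le C\pi_a^{-1/2}\sqrt\zeta/n .
\]
Fix $Z_4,\dots,Z_n$. Because $s$ is moment based, the decomposition $F_{a11}=\tilde u_a+F_{011}+R_a$ satisfies the hypotheses of Lemma \ref{lem:comp} almost surely. Squaring the conclusion and integrating over $Z_4,\dots,Z_n$ gives
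\[
\|Q_1(u_a-au_1)\|_2\le C_\beta\,a\,\pi_a^{-1/2}\sqrt{p\zeta}/n .
\]
Since $\sum_aa^2\pi_a^{1/2}<\infty$, substituting this into \eqref{eq:copies} proves \eqref{eq:goal}. \done

\pf{Theorem \ref{thm:sharp}}
Let $B_{il}=x_iy_l\,U_i^TU_l$. Under resampling probabilities $\lambda$, the counts have $\E[w_iw_l]=n(n-1)\lambda_i\lambda_l+n\lambda_i\one_{\{i=l\}}$, so
\[
t(\lambda)=\alpha\sum_i\lambda_ix_iy_i+\frac1n\sum_i\lambda_iB_{ii}+\frac{n-1}n\sum_{i,l}\lambda_i\lambda_lB_{il}.
\]
Evaluating and differentiating at the uniform vector gives
\begin{align*}
t&=\frac1n\sum_i\Big\{\alpha+\Big(2-\frac1n\Big)\frac{|U_i|^2}n\Big\}x_iy_i+\frac{n-1}{n^3}\sum_{i\ne l}B_{il},\\
nD_i&=\Big\{\alpha+\Big(3-\frac2n\Big)\frac{|U_i|^2}n\Big\}x_iy_i+\frac{n-1}{n^2}\sum_{l\ne i}(B_{il}+B_{li}).
\end{align*}
The $n^2$ products $x_iy_l$ are orthonormal, have mean zero and are independent of the $U_i$ and the counts. Moreover, $|U_i|^2/n\to\gamma$ in $L^2$ and $\E[(U_i^TU_l)^2]=p-2$ for $i\ne l$. The first sum in $t$ is its linear part and the second is degenerate, which gives the limits of $nv_1$ and $n\sigma^2$.

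In the same way, $n\E\sum_iD_i^2\to(\alpha+3\gamma)^2+2\gamma$ and $\E[(\sum_iD_i)^2]=O(1/n)$. The centering in \eqref{eq:deriv} is therefore negligible, and the limit of $n\E[\vij]$ follows. Finally, the counts have bounded fourth moments, so orthonormality gives $\zeta=O(1/n)$. \done

\pf{Corollary \ref{cor:threshold}}
Under (a), Theorem \ref{thm:gram} and Corollary \ref{cor:valid} give (b), (c) and the converse in (c). If (a) fails, then $p\ge\gamma n$ along a subsequence for some $\gamma>0$. Along it, standardize the data and apply \eqref{eq:example} to the first $\lceil\gamma n\rceil$ coordinates. For other $n$, use the sample mean of one coordinate. Then $\alpha=-(1+5\gamma)/2$ violates (c), and any smaller $\alpha$ violates (b). \done

\section{Proofs and Calculations for Forests}\label{app:forest}

The number $K$ of distinct indices has mean $n(1-q_n)$ and changes by at most one when one draw is changed. Hence $\V(K)\le n$, and by McDiarmid's inequality $\P(K<n/2)\le e^{-cn}$ for an absolute $c>0$.

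\pf{Theorem \ref{thm:blind}}
Let $\xi_i=\one_{\{i\in\mathcal S\}}-K/n$. For any statistic, $t_{(i)}-t=-\E_*[(s^*-t)\one_{\{i\in\mathcal S\}}]/q_n$, so
\begin{equation}\label{eq:Jform}
J_i=\E_*[(s^*-t)\xi_i]/q_n .
\end{equation}
By symmetry, $\E_*[w_i-1\mid\mathcal S]=(n/K)\xi_i$. If $s^*$ depends only on $\mathcal S$, it follows that
\[
J_i-(e-1)I_i=\E_*\Big[(s^*-t)\Big\{\frac1{q_n}-(e-1)\frac nK\Big\}\xi_i\Big].
\]
Given $K$, the set $\mathcal S$ is uniform among sets of that size. So for any unit vector $u\in\R^n$,
\begin{equation}\label{eq:xi}
\E_*[(u\cdot\xi)^2\mid K]\le\frac{K(n-K)}{n(n-1)}\le\frac Kn .
\end{equation}
By the Cauchy--Schwarz inequality, maximizing over $u$,
\[
\|J-(e-1)I\|^2\le\V_*(s^*)\,\E_*\Big[\frac nK\Big\{\frac K{nq_n}-(e-1)\Big\}^2\Big].
\]
The term in braces is bounded and has mean $O(1/n)$ and variance $O(1/n)$. Also $n/K\le n$ always, and $n/K\le2$ outside an event of probability $e^{-cn}$. The last expectation is therefore $O(1/n)$. \done

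\pf{Theorem \ref{thm:forest}}
Let $g(u)=(1-u/n)^{n-1}$ on $[0,n]$. Then $W_i^\omega$ is the average of $g$ over $[r_i,r_i+a_i]$. Since $-g'/g=(n-1)/(n-u)\ge1/2$, we have $W_i^\omega\le e^{-r_i/2}$. Since $\sum_iW_i=1$, we have $\|W\|\ge n^{-1/2}$.

\emph{Step 1: the scores.} Fix $\omega$, and let $\Lambda_l$ be the total $\lambda$-mass of the first $l$ blocks. Block $l$ is the first to meet $\mathcal S$ with probability $(1-\Lambda_{l-1})^n-(1-\Lambda_l)^n$. Given this, the expected prediction is the $\lambda$-weighted mean response in the block. Differentiating as in \eqref{eq:deriv} gives
\[
D_i^\omega=W_i^\omega(Y_i-\bar Y_{[i]})+g(r_i+a_i)\bar Y_{[i]}-\sum_{j:\,r_j>r_i}g_jY_j,\qquad g_j=\frac{g(r_j)-g(r_j+a_j)}{a_j},
\]
where $\bar Y_{[i]}$ is the mean over the block of $i$. Thus $D^\omega=M^\omega Y$, where row $i$ of $M^\omega$ is $W_i^\omega\bv_i$ and
\[
\bv_i=\mathbf e_i-(1-c_i)\mathbf u_i-c_i\mathbf q_i,\qquad c_i=g(r_i+a_i)/W_i^\omega\in[0,1].
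\]
Here $\mathbf e_i$ is the $i$th coordinate vector, $\mathbf u_i$ is uniform on the block of $i$, and $\mathbf q_i$ is the probability vector on later blocks with entries $g_j/g(r_i+a_i)$. In the last block $c_i=0$ and $\mathbf q_i$ is absent. The entries of $\bv_i$ sum to zero, their absolute values sum to at most $2$, and
\begin{equation}\label{eq:row}
(\bv_i)_i=1-\frac{1-c_i}{a_i},\qquad\|\bv_i\|^2=1-\frac1{a_i}+c_i^2\Big(\frac1{a_i}+\|\mathbf q_i\|^2\Big).
\end{equation}
With $M=\E_\omega[M^\omega]$ and $\Pi$ the centering projection, $I=\Pi MY$.

\emph{Step 2: removing the signal and the centering.} We have $-g'\le2g$ on $[0,n/2]$ and $-g'\le2^{2-n}$ on $[n/2,n]$, so
\begin{equation}\label{eq:gj}
g_j\le2W_j^\omega+2^{2-n}.
\end{equation}
Also $r_jW_j^\omega\le8W_j^\omega\log n+n^{-3}$, because $W_j^\omega\le e^{-r_j/2}$. Therefore
\[
\sum_i|M^\omega_{ij}|\le2W_j^\omega+r_jg_j\le C\,W_j^\omega\log n+Cn^{-3}.
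\]
Let $\mathbf m=(m(X_j))_j$. The rows of $M^\omega$ sum to zero, so we may subtract $m(x_\omega)$ from $\mathbf m$ and obtain
\[
\|M\mathbf m\|\le\E_\omega\sum_{i,j}|M_{ij}^\omega|\,|m(X_j)-m(x_\omega)|\le Cb\log n+Cn^{-2}=o(\|W\|).
\]
The same column bound gives $\|M\|_\hs^2-\|\Pi M\|_\hs^2=\|M^T\one\|^2/n=o(\|W\|^2)$. Hence
\[
\rho=\|M\|_\hs^2/\|W\|^2+o(1).
\]

\emph{Step 3: parts (i) and (ii).} Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sandwich}
\frac1{\|W\|^2}\Big\{\sum_iW_i\,\E_\omega[W_i^\omega(\bv_i)_i]\Big\}^2\le\|M\|_\hs^2\le\sum_iW_i\,\E_\omega\big[W_i^\omega\|\bv_i\|^2\big].
\end{equation}
Terms with $r_i>\sqrt n$ contribute $O(e^{-\sqrt n/2})$ to these sums and can be ignored. Put $c(a)=a/(e^a-1)$ and $\kappa=(e-1)/(e+1)$. We claim that, uniformly over $r_i\le\sqrt n$ and all $a_i$,
\begin{equation}\label{eq:limits}
c_i=c(a_i)+o(1),\qquad c_i^2\|\mathbf q_i\|^2\le c(a_i)^2\kappa+o(1).
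\end{equation}
If $a_i>\sqrt n$, then $c_i$ and $c(a_i)$ are both $o(1)$, because $-g'/g\ge1/2$. Otherwise we use $-g'/g=1+O(n^{-1/2})$ on $[0,3\sqrt n]$, which gives the first statement. For the second, put $R=r_i+a_i$. The vector $\mathbf q_i$ is obtained by averaging within blocks the probability vector with entries $\{g(R+l-1)-g(R+l)\}/g(R)$, $l\ge1$. This vector converges in $\ell^1$ to the geometric vector $(1-e^{-1})e^{-(l-1)}$, whose squared norm is $\kappa$. Averaging does not increase the norm, and \eqref{eq:limits} follows.

Next, $c(a)^2(1+a\kappa)\le1/2$ for all $a\ge1$. For $a=1$ the left side is $\rho_+$. For $a\ge2$ it is at most $2/(2+a)$, since $c(a)\le2/(2+a)$ and $\kappa<1/2$. By \eqref{eq:row}, therefore, $\|\bv_i\|^2\le1-1/(2a_i)+o(1)$, and $\|\bv_i\|^2\le\rho_++o(1)$ when $a_i=1$. The right side of \eqref{eq:sandwich} now gives both upper bounds.

For the lower bounds, \eqref{eq:row} gives $(\bv_i)_i\ge1-1/a_i$. It also gives $(\bv_i)_i\ge1/(e-1)-o(1)$, since $1-\{1-c(a)\}/a$ equals $1/(e-1)$ for $a=1$ and exceeds $0.65$ for $a\ge2$. We insert these in the left side of \eqref{eq:sandwich}.

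For attainment, take $m$ constant. Singletons in a uniformly random order give the statistic of Example 1, so $\rho\to\rho_-$. Singletons in one fixed order give equality on the right of \eqref{eq:sandwich}, with $\|\mathbf q_i\|^2\to\kappa$, so $\rho\to\rho_+$.

\emph{Step 4: part (iv) for $t$ and the IJ.} The bias of $t$ is at most $b=o(\sigma)$, so the central limit theorem is Lindeberg's. By the fourth moment assumption,
\[
\V(\|\Pi M\varepsilon\|^2)\le C\|M^T\Pi M\|_\hs^2\le C\|M\|_{\mathrm{op}}^2\|W\|^2 .
\]
In view of Step 2, it remains to show that $\|M\|_{\mathrm{op}}=o(\|W\|)$. Fix an integer $L\ge2$, and call an entry $(i,j)$ of $M^\omega$ far if $r_j>r_i+L$.

With $L_i=\max\{a_i,L\}$, the absolute values of the far entries in row $i$ telescope to at most $g(r_i+1)e^{-(L_i-1)/2}$. Since $W_i^\omega\ge g(r_i+1)/a_i$, this is at most $Le^{-(L-1)/2}W_i^\omega$. After averaging over $\omega$, the far entries therefore form a matrix of Hilbert--Schmidt norm at most $Le^{-(L-1)/2}\|W\|$.

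The other entries have absolute row sums at most $2W_i^\omega$. At most $L$ indices $i$ satisfy $r_j-L\le r_i<r_j$, so by \eqref{eq:gj} their absolute column sums are at most $CL(W_j^\omega+2^{-n})$. After averaging, Schur's test bounds the operator norm of this part by $CL(\max_iW_i+2^{-n})=o(\|W\|)$. Letting $n\to\infty$ and then $L\to\infty$ proves the claim.

\emph{Step 5: the jackknife-after-bootstrap.} Split every block into singletons in a uniformly random order. By symmetry this changes none of $t$, $t_{(i)}$, $W$ and $b$. The new statistic is $\tilde s^*=\sum_iW_i(\mathcal S)Y_i$, where $W_i(\mathcal S)$ is the probability that a tree selects $i$ given $\mathcal S$. We have
\[
\E[\V_*(\tilde s^*)]\le\E[(\tilde s^*-\theta)^2]\le2b\sup|m|+\tau^2\,\E_*\|W(\mathcal S)\|^2 .
\]
The last expectation is the probability that two independent trees select the same index from the same resample. Let $L=\frac14\log n$. A tree selects an index with $r_i>L$ with probability at most $e^{-L}$, and $\P_\omega(r_i\le L)\le W_i/g(L+1)\le Cn^{1/4}W_i$. So
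\[
\E_*\|W(\mathcal S)\|^2\le2n^{-1/4}+Cn^{1/2}\|W\|^2 .
\]
Thus $\E[\V_*(\tilde s^*)]=o(n\|W\|^2)$. Theorem \ref{thm:blind} now gives $\E\|J-(e-1)\tilde I\|^2=o(\sigma^2)$, where $\tilde I$ is the vector of IJ scores of $\tilde s^*$. Part (iii) and the rest of (iv) follow by applying Steps 3 and 4 to this fully grown forest. \done

\noindent\textbf{Calculations for Example 2:}
Let $\lambda=(\log\log n)^2$, $\nu=(\log n)^{(d-1)/2}$, $l=\lfloor\log_2(n/\lambda)\rfloor$ and $l'=\lceil\log_2(n\log^dn)\rceil$. The cell $\mathcal C$ of $x$ at depth $l$ is a dyadic box with sides $2^{-l_1},\dots,2^{-l_d}$. Its shape $(l_1,\dots,l_d)$ is multinomial with $l$ draws and equal probabilities, and its points come first in the ordering.

There are $O(\log^{d-1}n)$ dyadic boxes containing $x$ of each of the volumes $2^{-l}$ and $2^{-l'}$. By Chernoff's inequality and a union bound, with probability tending to one, every box of the first kind holds between $\lambda/2$ and $4\lambda$ observations and every box of the second kind is empty. We work on this event. Each tree then puts total weight at most $e^{-\lambda/2}$ outside $\mathcal C$, which is smaller than any power of $1/\log n$.

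By Chebyshev's inequality, $O(\nu)$ shapes carry probability at least $1/2$. So $O(\lambda\nu)$ observations carry total weight at least $1/3$, and $\|W\|^2\ge1/(C\lambda\nu)$. Suppose that $X_i$ shares exactly $k_j$ leading binary digits with $x$ in coordinate $j$. Then $\sum_jk_j<l'$, and $X_i\in\mathcal C$ requires $l_j\le k_j$ for all $j$. This leaves at most $(l'-l+1)^{d-1}$ shapes, each of probability $O(1/\nu)$ by Stirling's formula. Hence
\[
\max_iW_i=O\big((\log\log n)^{d-1}/\nu\big)=o(\|W\|).
\]
Finally, $\E_\omega[2^{-l_j}]=\{1-1/(2d)\}^l$, so $b\le C\{1-1/(2d)\}^l+Ce^{-\lambda/2}=o(\|W\|/\log n)$.

\medskip\noindent\textbf{Calculations for Example 3:}
Here $x_\omega$ is uniform on $[0,1]$ and the observations are ordered by their distance from it. The largest gap $\delta$ that they leave in $[0,1]$ is $O_p(\log n/n)$. An observation with $r_i=r$ lies within $(r+1)\delta$ of $x_\omega$ and has $W_i^\omega\le e^{-r/2}$. Summing over $r$ gives $\max_iW_i=O(\delta)$ and $b=O(\delta)$, while $\|W\|\ge n^{-1/2}$.

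\pf{Theorem \ref{thm:breiman}}
Let $\mu^*=K^{-1}\sum_{i\in\mathcal S}Y_i$ and $r=\lfloor\log k/(2\log n)\rfloor$. We will show that, whenever $r\ge1$, $n\theta\ge1$ and $k\le d/n^4$,
\begin{equation}\label{eq:key}
\E[(s^*-\mu^*)^2]\le\frac C{n^2}\Big\{1+\frac{(n\theta)^2}{r^2}\Big\}.
\end{equation}
Under the hypotheses, this is $o(\theta/n)$. The quantities $t$, $I$ and $J$ are linear in $s^*$, and their squared norms are at most $C\E_*[(s^*)^2]$. For $I$ this holds because the covariance matrix of the counts is a projection, and for $J$ it follows from \eqref{eq:Jform} and \eqref{eq:xi}. We may therefore replace $s^*$ by $\mu^*$. For that statistic $t=\bar Y$, $J_i=(Y_i-\bar Y)/(n-1)$ and $\E[\V_*(\mu^*)]\le\theta\,\E[1/K]=O(\theta/n)$. The conclusions then follow from the binomial central limit theorem and Theorem \ref{thm:blind}.

To prove \eqref{eq:key}, let $T$ and $T'$ be the predictions of two independently randomized trees grown on the same resample. The left side of \eqref{eq:key} is $\E[(T-\mu^*)(T'-\mu^*)]$.

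\emph{Step 1: decoupling the nodes.} Each tree has fewer than $n$ splits. Draw in advance $n$ lists of $k$ covariates for each tree, to be used in turn at its impure nodes. Call a covariate private if it appears in exactly one of the $2n$ lists. In each list, the fraction of covariates that are not private has mean at most $2nk/d\le2/n^3$. Outside an event of probability $8/n^2$, every list has at least $k/2$ private covariates, and we restrict attention to such lists.

Let $\tilde T$ and $\tilde T'$ come from the trees grown with private covariates only. Condition on the counts, the responses, the lists and the earlier splits of such a tree. None of the $k$ covariates in the current list has been examined, so their columns are i.i.d. The best split in the full list is thus on a non-private covariate with probability equal to the non-private fraction. If this never happens, the original and modified trees agree. They therefore differ with probability $O(n^{-2})$.

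Given the counts, responses and lists, $\tilde T$ and $\tilde T'$ are independent, because they use disjoint sets of coordinates of the data and of $x$. Let $\delta$ be the conditional mean of $\tilde T-\mu^*$. It suffices to bound $\E[\delta^2]$ by the right side of \eqref{eq:key}.

\emph{Step 2: the path of the test point.} Condition further on the tie-breaking variables and, at each node, on the ranks of its private covariates among its distinct observations. This determines the observations in every node, and it is independent of the order statistics at each node.

Suppose that a node $v$ has $n_v$ distinct observations and that one of its children has $j$. The cut lies between two consecutive order statistics of an i.i.d.\ sample of size $n_v$. So $x$ is sent to that child with a probability in $[j/(n_v+1),(j+1)/(n_v+1)]$, independently across nodes. This probability is within $1/(n_v+1)$ of $j/n_v$. Multiplying the upper bounds along a path shows that $x$ reaches $v$ with probability at most $(n_v+1)/(K+1)$.

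Let $\mu_v\in[0,1]$ be the mean response over the distinct observations in $v$. It equals $\mu^*$ at the root and $\tilde T$ at the leaf of $x$, since leaves are pure. If children were entered with probabilities $j/n_v$, it would be a martingale along the path. Its expected change at $v$ is therefore at most $1/(n_v+1)$ in absolute value. Summing over nodes,
\begin{equation}\label{eq:delta}
|\delta|\le\frac{\E[\text{number of splits}\mid\text{counts, responses, lists}]}{K+1}.
\end{equation}

\emph{Step 3: the number of splits.} For binary responses, the Gini criterion is equivalent to the $w$-weighted residual sum of squares. At an impure node, take a class with at most half of the weight. Select $r$ of its distinct observations, or all of them if it has at most $r$. A given private covariate ranks the selected observations lowest with probability at least $n^{-r}\ge k^{-1/2}$. So, except with probability $ne^{-\sqrt k/2}$, at every impure node some candidate split separates the selected observations from the rest.

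On this event there are two kinds of nodes. If the whole class was selected, a perfect split is available, and both children are leaves. Otherwise, a pure piece of weight at least $r$ can be split off, and the chosen split reduces the sum of squares by at least $r/4$. The sum of squares at the root is at most $H=\sum_iw_iY_i$, so there are at most $4H/r$ nodes of the second kind. The nodes of the first kind are leaves of the binary tree whose internal nodes are those of the second kind. They therefore number at most $4H/r+1$.

Since $k\ge n^2$, the exceptional event adds at most $n^2e^{-n/2}\le C$ to the expected number of splits. Thus \eqref{eq:delta} gives $|\delta|\le(8H/r+C)/(K+1)$. Finally, $|\delta|\le1$, $\P(K<n/2)\le e^{-cn}$ and $\E[H^2]\le(n\theta)^2+2n\theta\le3(n\theta)^2$. Together these prove \eqref{eq:key}. \done

\end{document}
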